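\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\Prob}{\mathcal P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\caplog}{cap}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\avg}{avg}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Ima}{Im}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

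\title{Sharp bounds in the Erd\H{o}s minimal area problem:\\
continua and capacities near one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A_n(K)$ be the least area of $\{|p|<1\}$ among monic polynomials
of degree $n$ with zeros in a compact set $K$, and let
$\vartheta(K)=\inf_nA_n(K)$. Tzachristas recently showed that
$\vartheta(K)=0$ when $K$ has capacity one. We prove two sharp
quantitative forms of this theorem. Every continuum of capacity one
satisfies $A_n(K)\le(\pi/2+o(1))/\log n$, and every compact set of
capacity $r$ satisfies
$\vartheta(K)\le(\pi/2+o(1))/\log\log\frac1{1-r}$ as $r\uparrow1$.
Both bounds are uniform in $K$, need no regularity, and are
asymptotically attained by disks. The first fails without
connectedness. The main step converts a measure on an arbitrary
continuum into $n$ zeros on it, while preserving a lower bound for the
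potential as small as $\exp(-n^{1-o(1)})$ outside a set of negligible
area.
\end{abstract}

\section{Introduction and statement of the results}

Let $m$ denote area. For a nonempty compact set $K\subset\C$, put
\[
 A_n(K)=\inf_{z_1,\dots,z_n\in K}
 m\Bigl\{z:\prod_{j=1}^n|z-z_j|<1\Bigr\},
 \qquad \vartheta(K)=\inf_{n\ge1}A_n(K).
\]
Zeros may be repeated. We write $\caplog$ for logarithmic capacity,
and a continuum is a connected compact set.

Erd\H{o}s, Herzog, and Piranian showed that $\vartheta(K)>0$ when
$\caplog(K)<1$, and asked whether $\vartheta(K)=0$ otherwise
\cite[Theorem~6 and Problem~4]{EHP}. Above capacity one, Ghosh and
Ramachandran \cite{GR} proved this and found the exponential rate of
decay of $A_n(K)$. At capacity one it was proved for sets with $C^2$
boundary by Krishnapur, Lundberg, and Ramachandran
\cite[Theorem~6]{KLR}, and for all compact sets by Tzachristas
\cite[Theorem~1.1]{Tz}. Neither of the last two proofs relates the
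area to the degree.

Rates at capacity one have been found for particular sets. For the
disk, the first upper bound is due to Wagner \cite{Wagner}. The
estimates $c/\log n\le A_n(\overline\D)\le C/\log\log n$ were proved
in \cite{KLR}, and Pendyala \cite{Pen} improved the upper bound to
$C/\log n$, with zeros on the circle. For the interval,
$A_n([-2,2])\le C/n$ by \cite{GR}. We determine the worst case over
all continua, including the constant.

\begin{theorem}\label{thm:main}
As $n\to\infty$,
\[
 \sup\{A_n(K):K\text{ a continuum},\ \caplog(K)=1\}
 =\frac{\pi/2+o(1)}{\log n}.
\]
More generally, for $0<r\le1$ let
$\Lambda(n,r)=\log\min\{n,\log\frac1{1-r}\}$, so that
$\Lambda(n,1)=\log n$. Then, as $\Lambda(n,r)\to\infty$,
\[
 \sup\{A_n(K):K\text{ a continuum},\ \caplog(K)=r\}
 =\frac{\pi/2+o(1)}{\Lambda(n,r)},
\]
and $A_n(r\overline\D)$ has the same asymptotics.
\end{theorem}

Appendix~\ref{app} shows that connectedness cannot be omitted. When
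the degree is free it is not needed, and we obtain the sharp stability
form of the theorem of \cite{Tz}.

\begin{theorem}\label{thm:stab}
As $r\uparrow1$,
\[
 \sup\{\vartheta(K):K\text{ compact},\ \caplog(K)=r\}
 =\frac{\pi/2+o(1)}{\log\log\frac1{1-r}},
\]
and $\vartheta(r\overline\D)$ has the same asymptotics.
\end{theorem}

As in \cite{Wagner,KLR,Pen,Tz}, we first find a measure whose potential
is positive outside a thin corridor, and then discretize it. There are
three ingredients. The first is a corridor of optimal area for every
compact set (Section~\ref{sec:corridor}). It makes quantitative the
idea of \cite{Tz} that a corridor should lead to a singularity of the
Cauchy transform of the equilibrium measure. The double exponential
used there is classical, and was applied to related problems in
\cite{NPS,KLR}.

The second and main ingredient is the discretization
(Sections~\ref{sec:envelope}--\ref{sec:discrete}). The potential
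exceeds zero only by about $\exp(-n^{1-o(1)})$, far less than the
error of ordinary discretizations on a rough set. We show that either
$K$ carries a much better measure, or $K$ is enclosed by a piecewise
analytic curve whose mean distance from $K$ is controlled by the best
available margin. On that curve we construct an equal-weight
quadrature whose nodes can be moved to $K$. For the link between such
quadratures and small potentials see Korevaar \cite{Kor}. Deriving
them from a sampling inequality for derivatives is an idea found in
\cite{BRV,Kane}, and Pendyala \cite{Pen} used an exponentially
accurate midpoint rule on the circle.

The third ingredient is the sharp constant in an area estimate of
Nazarov, Polterovich, and Sodin \cite{NPS}
(Section~\ref{sec:lower}). That estimate was first applied to
lemniscates in \cite{KLR}. Section~\ref{sec:proof} assembles the
proofs.

\section{Potential theory and a minimax principle}\label{sec:prelim}

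We use \cite{Ran} for standard potential theory. Let $\Prob(K)$ be the
set of probability measures on $K$, and let
$U_\rho(z)=\int\log|z-t|\,d\rho(t)$. In
Sections~\ref{sec:prelim}--\ref{sec:discrete}, $K$ is compact with
$\caplog(K)=1$, its equilibrium measure is $\mu$, and $\Omega$ is the
unbounded component of $\C\setminus K$. The function $g=U_\mu$ is
nonnegative on $\C$ and is the Green function of $\Omega$. If $K$ is a
continuum, then $g$ is continuous and vanishes off $\Omega$. The
letters $c,C$ denote positive constants, absolute unless stated
otherwise. All $o(1)$ terms are uniform in $K$.

Two estimates are used repeatedly. If $v\ge0$ is superharmonic in
$B(z,r)$, comparison with $\log(r/|\cdot-z|)$ gives
\begin{equation}\label{eq:chain}
 \inf_{B(z',r/4)}v\ge\tfrac12\inf_{B(z,r/4)}v\qquad(|z'-z|\le r/4).
\end{equation}
If $v\le T$ is subharmonic in $B(x,r)$, where $T>0$, and $\inf v\le0$
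on every smaller concentric circle, then the Beurling--Nevanlinna
theorem \cite[Section~4.5]{Ran} gives
\begin{equation}\label{eq:beurling}
 v(z)\le\frac{4T}\pi\arctan\sqrt{|z-x|/r}.
\end{equation}

\begin{lemma}\label{lem:minimax}
Let $E$ be nonempty and compact, and put
$\tau=\sup_{\rho'\in\Prob(K)}\inf_EU_{\rho'}\ge0$. There are
$\rho\in\Prob(K)$ and $\nu\in\Prob(E)$ such that
\[
 U_\rho\ge\tau\text{ on }E,\qquad U_\nu-\tau\le g\text{ on }\C.
\]
If $K$ is a continuum, then also $U_\nu=\tau$ on $\supp\rho$.
\end{lemma}

\begin{proof}
The minimax theorem for the continuous kernel
$k_j(z,t)=\max\{\log|z-t|,-j\}$ gives a value $\tau_j$ and measures
$\rho_j\in\Prob(K)$, $\nu_j\in\Prob(E)$ with
$\int k_j\,d\rho_j\ge\tau_j$ on $E$ and $\int k_j\,d\nu_j\le\tau_j$ on
$K$. The $\tau_j$ decrease to some $\tau'\ge\tau$. Let $\rho,\nu$ be
weak limits along a subsequence. Since $k_i\ge k_j$ for $i\le j$, we
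have $\int k_i\,d\rho\ge\tau'$ on $E$ for every $i$. Thus
$U_\rho\ge\tau'$ on $E$, and $\tau'=\tau$.

As $U_{\nu_j}\le\tau_j$ on $K$, the maximum principle gives
$U_{\nu_j}\le g+\tau_j$ on $\C$. Means over disks pass to the limit,
and shrinking the disks gives $U_\nu\le g+\tau$. For a continuum this
gives $U_\nu\le\tau$ on $K$, while
$\int U_\nu\,d\rho=\int U_\rho\,d\nu\ge\tau$. So $U_\nu=\tau$
$\rho$-almost everywhere, and on $\supp\rho$ by upper semicontinuity.
\end{proof}

When the margin is large enough, random zeros suffice, as in
\cite{KLR0}.

\begin{lemma}\label{lem:random}
Let $\rho\in\Prob(K)$, $0<\eps\le1$, and $\diam K\le D$. Some monic
$p$ of degree $n$ with zeros in $K$ satisfies
\[
 m\{|p|<e^{n\eps/2}\}\le m\{U_\rho<\eps\}+C_D/(n\eps^2).
\]
\end{lemma}

\begin{proof}
Choose the zeros independently with law $\rho$. The set on the left
lies in a fixed disk $B$ of radius $D+2$. The expectation of
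$\int_B|n^{-1}\log|p|-U_\rho|^2\,dm$ is at most $C_D/n$. Now apply
Chebyshev's inequality.
\end{proof}

\section{A corridor of optimal area}\label{sec:corridor}

\begin{lemma}\label{lem:Q}
Fix $1<b<2$. For large $\lambda$ there is a polynomial
$Q(w)=\sum_{j=1}^kq_jw^j$ with $Q(1)=1$, $k\le3e^{b\lambda}$, and
$|q_j|\le\exp(e^{b\lambda})$, such that, uniformly for complex
$|\alpha|\le1$,
\[
 m\{z\ne0:\Rea(\alpha Q(1/z))>\tfrac12\}\le(\pi b/2+o(1))/\lambda.
\]
\end{lemma}

\begin{proof}
Write $z=x+iy$, and put $\mathcal E(z)=\exp(e^{\lambda(b-z)})$ and
$R=\{0<x<b,\ |y|<\pi/(2\lambda)\}$. Take a smooth $0\le\chi\le1$ with
$|\nabla\chi|\le C\lambda$, equal to $1$ on $R$ and to $0$ when
$x\ge b+1$ or $|y|\ge\pi/\lambda$. For $x>0$ we have
$|\mathcal E|\le e$ on $\supp\chi\setminus R$. Hence
\[
 G=1_{\{x>0\}}\chi\mathcal E
   -\frac1{\pi z}*\bigl(1_{\{x>0\}}\mathcal E\,\bar\partial\chi\bigr)
\]
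is holomorphic off the segment $[-i\pi/\lambda,i\pi/\lambda]$,
vanishes at infinity, and satisfies $|G-1_R\mathcal E|\le C\lambda$.
Its coefficient of $z^{-j}$ has modulus at most
$2\exp(e^{b\lambda})(4/\lambda)^j$. The partial sum $G_k$ of order
$k=\lceil2e^{b\lambda}\rceil$ is therefore within $1$ of $G$ for
$|z|\ge8/\lambda$. Put $Q(1/z)=G_k(z)/G_k(1)$.

Since $|G_k(1)|/\lambda\to\infty$, the set in question lies in
\[
 B(0,8/\lambda)\cup
 \{z\in R:\cos(\theta-e^{\lambda(b-x)}\sin\lambda y)>0\}
\]
for some real $\theta$. Discard the points with
$|\sin\lambda y|<1/\lambda$ or $x>b-\lambda^{-1/2}$, which form a
fraction $o(1)$ of $R$. On each remaining horizontal segment
substitute $\xi=e^{\lambda(b-x)}|\sin\lambda y|\ge1$, so that
$|dx|=d\xi/(\lambda\xi)$. Integrals of
$\operatorname{sgn}\cos(\theta\pm\xi)/\xi$ over subintervals of
$[1,\infty)$ are bounded. So the cosine is positive on a length
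$b/2+o(1)$ of the segment.
\end{proof}

\begin{proposition}\label{prop:corridor}
For every compact $K$ of capacity one and every small $\eps>0$ there
is $\rho\in\Prob(K)$ with
\[
 m\{U_\rho<\eps\}\le\frac{\pi/2+o(1)}{\log\log(1/\eps)}
 \qquad(\eps\downarrow0).
\]
\end{proposition}

\begin{proof}
Fix $1<b<2$, and put $\lambda=b^{-2}\log\log(1/\eps)$ and
$\delta=\lambda^{-4}$. If two points of $K$ are at distance at least
$\lambda$, give each mass $1/2$. Then $\{U_\rho<\eps\}$ lies within
$4/\lambda$ of these points and has area $O(\lambda^{-2})$. We may
therefore assume that $K\subset B(0,\lambda)$.

Let $K'$ be the closed $\delta$-neighborhood of $K$, with equilibrium
measure $\mu'$ and outer domain $\Omega'$. Suppose
$\caplog(K')\ge e^{1/\lambda}$, so that $U_{\mu'}\ge1/\lambda$. Push
$\mu'$ to a measure $\rho$ on $K$ by a Borel map moving points by at
most $\delta$. Then
$\|U_\rho-U_{\mu'}\|_{L^1(B(0,2\lambda))}\le C\lambda\delta$, so
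$m\{U_\rho<\eps\}\le C\lambda^{-2}$. We may therefore also assume that
$\caplog(K')<e^{1/\lambda}$.

For $z\in\overline{\Omega'}$ define
\[
 I(z,\zeta)=\int Q\Bigl(\frac\zeta{z-t}\Bigr)d\mu(t),\qquad
 S(z)=\max\{|I(z,\zeta)|:|\zeta|=e^{U_{\mu'}(z)}\}.
\]
The set $K'$ is regular, so $S$ is continuous. In $\Omega'$ the
function $e^{U_{\mu'}}$ is locally the modulus of a holomorphic
function, so $S$ is subharmonic. At infinity $S$ tends to
$\max_{|w|=1}|Q(w)|\ge1$. The maximum principle gives
$a\in\partial\Omega'$ and $\zeta$ with $|\zeta|=\caplog(K')$ and
$|I(a,\zeta)|\ge1$. Put
\[
 P(t)=\frac{Q(\zeta/(a-t))}{I(a,\zeta)},\qquad
 E=\{t:|t|\le2\lambda,\ |t-a|\ge\delta,\ \Rea P(t)\le\tfrac12\}.
\]
By Lemma~\ref{lem:Q},
$m(\overline B(0,2\lambda)\setminus E)\le(\pi b/2+o(1))/\lambda$.

Take $\tau,\rho,\nu$ from Lemma~\ref{lem:minimax}. The function
$v=g+\tau-U_\nu\ge0$ is superharmonic in $\Omega$. It is harmonic in
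$B(a,\delta)$ and for $|z|>2\lambda$, and $v(\infty)=\tau$. The set
$\overline{\Omega'}\cap\overline B(0,4\lambda)$ is connected. Hence it
contains a chain of at most $C(\lambda/\delta)^2$ points, with steps
at most $\delta/4$, from $a$ to $\{|z|\ge3\lambda\}$. By
\eqref{eq:chain} and Harnack's inequality,
$v\le\tau\exp(C\lambda^{10})$ in $B(a,\delta/2)$. Cauchy's estimates
for $2\partial v$ now give
\[
 \Bigl|\int(a-t)^{-j}\,d(\mu-\nu)(t)\Bigr|
 \le(C/\delta)^j\,\tau\exp(C\lambda^{10})\qquad(j\ge1).
\]
Since $\int P\,d\mu=1$ and $\Rea\int P\,d\nu\le1/2$, we obtain
$1/2\le\tau\exp(Ce^{b\lambda}\log\lambda)$. Thus
$\tau\ge\exp(-e^{b^2\lambda})=\eps$ for large $\lambda$, and
$\{U_\rho<\eps\}\subset\overline B(0,2\lambda)\setminus E$. Finally
let $b\downarrow1$.
\end{proof}

\section{A piecewise analytic envelope of a continuum}
\label{sec:envelope}

In Sections~\ref{sec:envelope}--\ref{sec:discrete}, $K$ is a continuum
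containing $0$, so $K\subset\overline B(0,4)$. Let
$\cB=\overline B(0,7)$. The integer $n$ is large, and
\[
 L=\log n,\quad s=L^{-2/3},\quad \eta=L^{-4},\quad \kappa=L^{4/5},
 \quad\gamma=e^{-2\kappa},\quad\delta=\exp(-L^{9/10}).
\]
In the list $L^{-1},\gamma,\delta,n^{-1}$, each term is eventually
smaller than every fixed power of the preceding one. Put
$\Omega_\delta=\{g\ge\delta\}$. Its boundary
$\Gamma_\delta=\{g=\delta\}$ is a Jordan curve in $B(0,6)$.

A \emph{barrier} is a function $u=U_\nu-\tau$ with
$\nu\in\Prob(\cB)$, $0\le\tau\le n^{-1/3}$, and $u\le g$. Off
$\supp\nu$ the function $\varphi_u=2\partial u$ is holomorphic, and
$|\varphi_u|=|\nabla u|\le1/\dist(\cdot,\supp\nu)$. In this section
and the next we assume that
\begin{equation}\label{eq:star}
 \text{for every $y\in\C$ there is a barrier $u_y$ harmonic in
 $B(y,100s)$.}
\end{equation}

\begin{lemma}\label{lem:close}
Let $u,u^*$ be barriers.
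\begin{enumerate}
\item[(a)] If $z\in\Gamma_\delta$, then $u>0$ somewhere in
$B(z,\eta^2)$.
\item[(b)] If $|z|\le100$ and $u$ is harmonic in $B(z,\eta^2)$, then
$0\le g(z)-u^+(z)\le n^{-1/7}$.
\item[(c)] If $y\in\Omega_\delta$, $|y|\le90$, $\eta\le r\le1$, and
$u,u^*$ are harmonic in $B(y,r)$, then
$|\varphi_u-\varphi_{u^*}|\le n^{-c}$ in $B(y,r/2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a) and (b) we may assume $t=g(z)\ge n^{-1/7}$. Let $\Psi$ map
$\{|w|>1\}$ conformally onto $\Omega$, fixing infinity, and write
$z=\Psi(e^{\xi_0})$, so that $\Rea\xi_0=t$. The map $\Psi(e^\xi)$ is
bounded by $C$ on $B(\xi_0,t)$. It therefore sends
$\Delta=B(\xi_0,c\eta^2t)$ into $B(z,\eta^2)$. The function $g-u\ge0$
is superharmonic in $\Omega\cup\{\infty\}$ and equals $\tau$ at
infinity. So, as a function of $\xi$, it has mean at most $\tau$ over
a period of any vertical line. Its mean over $\Delta$ is then at most
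$C\tau/(\eta^2t)\le n^{-1/7}$. This proves (b). It also proves (a),
since $g\ge t/2$ on the image of $\Delta$.

For (c), let $z\in\Omega_\delta\cap B(y,3r/4)$. By (b) and the
gradient bound, both barriers are positive on $B(z,\delta^2)$, and so
they differ there by at most $n^{-1/7}$. Hence
$|\varphi_u(z)-\varphi_{u^*}(z)|\le n^{-1/8}$. The set $\Omega_\delta$
meets every circle about $y$, and
$|\varphi_u-\varphi_{u^*}|\le C/\eta$ in $B(y,3r/4)$. Apply
\eqref{eq:beurling} to $\log(n^{1/8}|\varphi_u-\varphi_{u^*}|)$.
\end{proof}

The next lemma rules out long narrow channels in $\Omega$. Iterating
the three-circles theorem would lose too much, so we use a weighted
maximum principle.

\begin{lemma}\label{lem:fjord}
For $x\in\Gamma_\delta$ we have
$\max_{\overline B(x,s)}|\varphi_{u_x}|\ge\exp(-L^{0.76})$.
\end{lemma}

\begin{proof}
Let $O=\{z:|z|<48,\ \dist(z,\Omega_\delta)<2s\}$. Patch the functions
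$\varphi_{u_y}$ on $O$ by a partition of unity with gradients at most
$C/s$, subordinate to disks $B(y,4s)$, $y\in\Omega_\delta$, of bounded
overlap. By Lemma~\ref{lem:close}(c), the $\bar\partial$-derivative of
the result is at most $Cn^{-c}/s$. Subtracting its Cauchy transform
over $O$, and decreasing $c$, we get a holomorphic $\varphi$ on $O$
with
\[
 |\varphi-\varphi_{u_y}|\le n^{-c}\quad\text{on }O\cap B(y,2s)
 \qquad(y\in\Omega_\delta).
\]
Put $q=\lceil L^{3/4}\rceil$ and $W(z)=\max\{|z-x|,s/2\}^q$. Let $m_0$
be the maximum of $|\varphi|/W$ on
$\{|z-x|\le40,\ \dist(z,\Omega_\delta)\le s\}$. For
$20\le|z-x|\le40$ we have $c\le|\varphi|\le1$. Hence
$m_0\ge c20^{-q}$, the maximum is not attained on $|z-x|=40$, and
\begin{equation}\label{eq:m0}
 m_0W\ge c(s/40)^q\ge2\exp(-L^{0.76})\quad\text{everywhere}.
\end{equation}
If the maximum is attained in $\overline B(x,s/2)$, the lemma follows.
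Otherwise the maximum principle for $\varphi(z)(z-x)^{-q}$ shows that
it is attained at a point $z_0$ with $\dist(z_0,\Omega_\delta)=s$. We
show that this is impossible.

Let $y\in\Omega_\delta$ be nearest to $z_0$, and put $u=u_y$. The
function $\delta-u$ is positive and superharmonic off $\Omega_\delta$,
and harmonic in $B(z_0,s)$. By Harnack's inequality it is at least
$csm_0W(z_0)$ on $B(z_0,s/2)$. Put $\sigma=L^{-7/10}$. Let $z_1$ be
the first point of $[z_0,x]$ at distance $\sigma$ from
$\Omega_\delta$, and let $\ell=|z_1-z_0|\ge s-\sigma$. Using
\eqref{eq:chain} along $[z_0,z_1]$, we get
\begin{equation}\label{eq:low}
 \delta-u\ge csm_0W(z_0)e^{-C\ell/\sigma}
 \quad\text{on }B(z_1,\sigma/4).
\end{equation}

Choose $y_1\in\Gamma_\delta$ with $|y_1-z_1|=\sigma$. Since
$|z_0-x|\ge\max\{s,\ell\}$ and $5\sigma\le\ell/2$,
\[
 W^*:=\sup_{B(y_1,4\sigma)}W\le(|z_0-x|-\ell/2)^q
 \le W(z_0)e^{-q\ell/80}.
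\]
On $B(y_1,4\sigma)$ we have $|\nabla u_{y_1}|\le2m_0W^*$, and
$u_{y_1}(y_1)\le\delta$. So Lemma~\ref{lem:close}(b) and
\eqref{eq:m0} give $u\le g\le C\sigma m_0W^*$ on this disk. By
Lemma~\ref{lem:close}(a), $u(y_2)>0$ for some $y_2\in B(y_1,\eta^2)$.
The submean inequality for $u$ on $B(y_2,3\sigma)$, together with
\eqref{eq:low}, now yields
\[
 se^{-C\ell/\sigma}\le C\sigma e^{-q\ell/80}.
\]
This is false for large $n$, because $q\sigma\to\infty$ and
$\sigma/s\to0$.
\end{proof}

We record standard consequences of such a lower bound. Suppose a
barrier $u$ is harmonic in $B(x,100r)$, where $\eta\le r\le s$, and
write $\varphi=\varphi_u$. Put
\[
 \cM(z,t)=\max_{\overline B(z,t)}|\varphi|,\qquad
 \varrho(z)=\min\{r,\dist(z,\{\varphi=0\})\}.
\]
Suppose $\cM(x,r)\ge e^{-T}$ with $T\ge\log L$. By Jensen's formula,
$\varphi$ has at most $CT$ zeros in $B(x,40r)$. For $z\in B(x,10r)$ we
have $\cM(z,11r)\ge e^{-T}$ and
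\begin{align}
 \cM(z,t')&\le(t'/t)^{CT}\cM(z,t)&&(0<t\le t'\le11r),
   \label{eq:doubling}\\
 |\varphi'(z)/\varphi(z)|&\le CT/\varrho(z),\label{eq:logder}\\
 \len(\{u=0\}\cap B(z,t))&\le CTt&&(0<t\le r).\label{eq:length}
\end{align}
The first two follow from the three-circles theorem and the
Poisson--Jensen formula. For the third, let $w\in B(z,2t)$. The
derivative of $\xi\mapsto u(w+e^{i\alpha}\xi)$ extends holomorphically
to $|\xi|<6t$, with bound $\cM(z,8t)$. By Rolle's theorem and Jensen's
formula, the line $w+e^{i\alpha}\mathbb R$ contains at most
$1+C\log\bigl(\cM(z,8t)/|\Rea e^{i\alpha}\varphi(w)|\bigr)$ zeros of
$u$ in $B(z,t)$. The mean of this quantity over $\alpha$ and $w$ is at
most $CT$, by \eqref{eq:doubling} and the submean inequality for
$\log|\varphi|$. Crofton's formula gives \eqref{eq:length}.

Define the collar $V=\{z:\dist(z,\Gamma_\delta)<100\eta\}$. We claim
that
\begin{equation}\label{eq:collar}
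 m(V)\le L^{-2}.
\end{equation}
Apply the estimates above to $u_x$, $x\in\Gamma_\delta$, with $r=s$
and $T=L^{0.76}$. They give
\begin{equation}\label{eq:small}
 \cM(x',\eta/2)\ge2\exp(-L^{0.77})\qquad
 (x'\in\Gamma_\delta\cap B(x,s/2)).
\end{equation}
Since $0<u_x(x')\le\delta$, Harnack's inequality forces $u_x$ to
vanish somewhere in $B(x',\eta)$. Its zero set then has length at
least $\eta$ in $B(x',2\eta)$. By \eqref{eq:length}, a
$4\eta$-separated subset of $\Gamma_\delta\cap B(x,s/2)$ has at most
$CTs/\eta$ points. Hence $m(V)\le CT\eta/s$, which proves
\eqref{eq:collar}.

From now on $u=U_\nu-\tau$ is a barrier harmonic in all of $V$, and
$\varphi=\varphi_u$. By Lemma~\ref{lem:close}(c) and
\eqref{eq:small}, the estimates above apply to $u$ at every
$x\in\Gamma_\delta$, with $r=\eta$ and $T=L^{0.77}$. Thus, within
$10\eta$ of $\Gamma_\delta$, the bounds
\eqref{eq:doubling}--\eqref{eq:length} hold with $\kappa$ in place of
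$CT$. In that region we also have $\cM(z,\eta/2)\ge e^{-\kappa}$ and
$|\varphi'|\le\eta^{-2}$, and $\varphi$ has at most $L^C$ zeros. Put
\[
 \wt H=\{g\le\delta,\ u\le0\},\qquad
 \Gamma=\{g\le\delta,\ u=0\},\qquad\wt\Omega=\C\setminus\wt H.
\]

\begin{proposition}\label{prop:envelope}
The following statements hold.
\begin{enumerate}
\item[(a)] Let $\dist(z,\Gamma_\delta)\ge\eta$. If $g(z)<\delta$,
then $u(z)\le-\gamma$. If $g(z)>\delta$, then $g(z)\ge2\gamma$.
\item[(b)] For $\zeta\in\Gamma$ we have
$|\varphi(\zeta)|\min\{\dist(\zeta,K),\eta\}\le4g(\zeta)$.
\item[(c)] The set $\wt H$ is a continuum containing $K$, and
$\wt\Omega$ is connected. Their common boundary is $\Gamma$. It lies
within $\eta$ of $\Gamma_\delta$ and is a finite union of analytic
arcs of total length at most $L^C$.
\item[(d)] Let $\wt g$ and $\wt\mu$ be the Green function and
equilibrium measure of $\wt H$. Then
\[
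 \wt g\ge\gamma\text{ on }\Omega_\delta\setminus V,\qquad
 \nu(\wt\Omega)\le\tau/\gamma,\qquad\int g\,d\wt\mu\le\tau.
\]
Also $u\le\wt g\le U_{\wt\mu}$ everywhere, and $\wt g\le2u$ where
$0<\wt g\le\gamma/2$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) We may assume $z\in\cB$. The disk
$B=B(z,\dist(z,\Gamma_\delta))$ contains a disk $B(z',\eta)$ that
touches $\Gamma_\delta$. On the latter, $\delta-u$ is positive and
harmonic in the first case, and $u$ is so in the second, by
Lemma~\ref{lem:close}(b). As $\cM(z',\eta/2)\ge e^{-\kappa}$, this
function is at least $c\eta e^{-\kappa}$ on $B(z',\eta/2)$. Now take
the mean over $B$ of the positive superharmonic function $\delta-u$,
respectively $g\ge u$. Its value at $z$ is at least
$c\eta^3e^{-\kappa}\ge2\gamma$.

(b) By (a), $\Gamma$ lies within $\eta$ of $\Gamma_\delta$. Let
$t<\min\{\dist(\zeta,K),\eta\}$. Both $g$ and $u$ are harmonic near
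$\overline B(\zeta,t)$, and $g\ge u^+$. The mean of $u^+$ on the
boundary circle is half that of $|u|$. The latter is at least
$t|\varphi(\zeta)|/2$, by considering the first Fourier coefficient.

(c) By (a), $\wt H$ is compact. It contains $K$, and it misses
$\Gamma_\delta$, where $u>0$. The description of $\Gamma$ follows from
the local structure of harmonic zero sets and \eqref{eq:length}. By
the maximum principle, every component of $\{g<\delta,\ u>0\}$ reaches
$\Gamma_\delta$. So $\wt\Omega$ is connected.

Each point of $\wt H$ lies in the closure of a component $G$ of
$\{g<\delta,\ u<0\}$. Since $K$ is connected, it remains to show that
$\overline G$ meets $K$. As $u=0$ on $\partial G$, the function $u$ is
not harmonic in $G$. So $G$ contains a point $z\notin V$, and
$u\le-\gamma$ on $\overline B(z,\eta)$. The largest disk
$B(z,R)\subset G$ touches $\Gamma$ at a point $\zeta$. Comparing $-u$
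with $\gamma\log(R/|\cdot-z|)/\log(R/\eta)$ gives
$|\varphi(\zeta)|\ge\gamma^2$. Thus $\varphi=(1+o(1))\varphi(\zeta)$
on $B(\zeta,4\gamma^3)$, where $\Gamma$ is consequently a single
graph, and $\{u\le0\}\cap B(\zeta,\gamma^3)\subset\overline G$. By
(b), $\dist(\zeta,K)\le4\delta/\gamma^2<\gamma^3$. Since $u\le0$ on
$K$, the set $\overline G$ meets $K$.

(d) The maximum principle gives $0\le g-\wt g\le\delta$, so the first
claim follows from (a). Put $\wt\tau=\log\caplog(\wt H)\ge0$. Then
$U_{\wt\mu}=\wt g+\wt\tau$ and
$\int g\,d\wt\mu=\int U_{\wt\mu}\,d\mu=\wt\tau$. Since $u=0$ on
$\Gamma$, the Riesz decomposition in $\wt\Omega\cup\{\infty\}$ reads
\[
 \wt g(z)-u(z)=\int_{\wt\Omega}G_{\wt\Omega}(z,w)\,d\nu(w).
\]
At infinity this gives
$\tau-\wt\tau=\int\wt g\,d\nu\ge\gamma\nu(\wt\Omega)$. The formula for
the Green function of a disk gives
$G_{\wt\Omega}(z,w)\le C\wt g(z)/\gamma$ when $\wt g(z)\le\gamma/2$
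and $\wt g(w)\ge\gamma$. For such $z$ we get
$\wt g-u\le C\tau\gamma^{-2}\wt g\le\wt g/2$.
\end{proof}

\section{Equal-weight quadrature on the envelope}\label{sec:quad}

The exterior conformal map $\wt\Psi$ of $\wt H$ extends continuously
to the unit circle. The path $\zeta(\theta)=\wt\Psi(e^{i\theta})$ is
absolutely continuous and covers $\Gamma$ once, apart from finitely
many points. It carries $d\theta/2\pi$ to $\wt\mu$. By
Proposition~\ref{prop:envelope}(d),
\begin{equation}\label{eq:speed}
 |\varphi|\,|d\zeta|\le d\theta\le2|\varphi|\,|d\zeta|.
\end{equation}
For a function $f$ on $\Gamma$ we abbreviate $f(\zeta(\theta))$ to
$f(\theta)$. If $f$ is smooth near $\Gamma$, we put
$\dot f=df/d\theta$ and $\|f\|=\int_0^{2\pi}|\dot f|\,d\theta$.

Let $E_0=\{g<\delta\}\setminus V$, and let $a_1,\dots,a_J$ be a
maximal $\eta$-separated subset of $E_0$. Thus $J\le C\eta^{-2}$. Let
$\cF_k$ be the real span of the functions
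\[
 \log|z-a_i|-\log|z-a_1|,\qquad\Rea(z-a_i)^{-l},\qquad
 \Ima(z-a_i)^{-l}\qquad(1\le l\le k).
\]
Each $f\in\cF_k$ is harmonic in $\wt\Omega\cup\{\infty\}$ and vanishes
at infinity. So $|f|\le\|f\|$ on $\wt\Omega$, and $\|\cdot\|$ is a
norm on $\cF_k$.

Fix $0<\beta<1/100$. The threshold for $n$ and the $o(1)$ terms may
now depend on $\beta$. Let $k,M$ be positive integers with
$kn^{3\beta}\le M\le n$, and divide $[0,2\pi]$ into $M$ equal
intervals $I_j$. Some intervals must be set aside, because $\Gamma$
may have crossings or near-crossings.

\begin{lemma}\label{lem:sampling}
Every $f\in\cF_k$ satisfies $|\nabla f|\le n^3\|f\|$ within distance
$n^{-2}$ of $\Gamma$. The intervals can be divided into good and bad
ones so that $|\varphi|\ge1/M$ on the good ones and, uniformly for
$f\in\cF_k$,
\begin{equation}\label{eq:sampling}
 \sum_{\rm good}|I_j|\osc_{I_j}\dot f
 +\sum_{\rm bad}\int_{I_j}|\dot f|\,d\theta=o(1)\|f\|.
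\end{equation}
\end{lemma}

\begin{proof}
Normalize $\|f\|=1$. Put $N=k/\gamma^2\le n$, $t_1=n^{-\beta}/N$, and
$t_2=t_1/L$. Then $Mt_2\ge n^\beta$.

\emph{A crude bound.} By \eqref{eq:beurling}, points with
$\wt g\ge1/N$ are at distance at least $cN^{-2}$ from $\wt H$. So
$|\nabla f|\le CN^2$ there. In the Jordan domain $D=\{\wt g<1/N\}$,
the function $1/N-u$ is positive and superharmonic, and it exceeds
$\gamma$ on $\overline B(a_i,\eta)$. Outside that disk we therefore
have $G_D(\cdot,a_i)\le C(\log L)(1/N-u)/\gamma$. The rational
function $2\partial f$ has poles only at the $a_i$, of order at most
$k+1$. So $\log|\nabla f|\le\log(CN^2)+(k+1)\sum_iG_D(\cdot,a_i)$ in
$D$. Where $u\ge-1/N$, the last term is at most $CJ\gamma\log L=o(1)$.
Thus
\begin{equation}\label{eq:crude}
 |\nabla f|\le n^3\quad\text{on }\{u\ge-1/N\},
\end{equation}
which includes the first assertion.

Call $x\in\Gamma$ \emph{regular} if $|\varphi(x)|\varrho(x)/L\ge t_1$.
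Call $I_j$ good if it contains a parameter $\theta_j$ of a regular
point. By \eqref{eq:logder}, for every $x\in\Gamma$,
\begin{equation}\label{eq:const}
 \varphi=(1+o(1))\varphi(x)\quad\text{on }B(x,\varrho(x)/L).
\end{equation}

\emph{Good intervals.} Let $x=\zeta(\theta_j)$ be regular, and let $w$
be the primitive of $\varphi$ vanishing at $x$, so that $\Rea w=u$. By
\eqref{eq:const}, $w$ is a conformal coordinate on $B(x,\varrho(x)/L)$
whose range contains $\{|w|<t_1/2\}$. On the right half of this disk
we have $\wt g\le g\le t_1+n^{-1/7}\le\gamma/2$. So the real part of
$\log\wt\Psi^{-1}$ lies between $\Rea w$ and $2\Rea w$ there. By
reflection, $\log\wt\Psi^{-1}$ extends to $|w|<t_1/2$, with real part
bounded by $t_1$ and derivative at $0$ in $[1,2]$. It therefore has an
inverse on $B(i\theta_j,ct_1)$. In other words,
$Z(\xi)=\wt\Psi(e^\xi)$ continues holomorphically to that disk, with
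values in $B(x,\varrho(x)/L)\cap\{|u|<1/N\}$. In particular
$|\varphi|\ge t_1\ge1/M$ on $I_j$.

Put $P=2\partial f(Z)\,Z'$. After decreasing $c$, \eqref{eq:crude} and
Cauchy's estimate for $Z'$ give $|P|\le n^5$ on $B(i\theta_j,ct_1)$.
For $\Rea\xi>0$ the function $-\Ima P$ is the Poisson integral of
$\dot f$, and $P\to0$ as $\Rea\xi\to\infty$. The $L^1$ bound for the
Schwarz kernel gives
\begin{equation}\label{eq:schwarz}
 \int_0^{2\pi}|P(t_2+i\theta)|\,d\theta\le C\log(1/t_2)\le CL.
\end{equation}
Consider the half-disk
$\{\Rea\xi<t_2,\ |\xi-t_2-i\theta_j|<ct_1/2\}$. Seen from
$B(i\theta_j,t_2/2)$, its circular side has harmonic measure $O(1/L)$.
Majorize the subharmonic function $\log(1+|P|)$ by its boundary
values. The circular side contributes $O(1)$, and Jensen's inequality
on the straight side gives
\[
 \sup_{B(i\theta_j,t_2/2)}|P|\le C+C\int_{|\theta-\theta_j|<t_1}
 \frac{t_2\,|P(t_2+i\theta)|}{t_2^2+(\theta-\theta_j)^2}\,d\theta.
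\]
By \eqref{eq:schwarz} and $Mt_2\ge1$, these suprema have sum at most
$CML$. Since $\dot f(\theta)=-\Ima P(i\theta)$, Cauchy's estimate
bounds the first sum in \eqref{eq:sampling} by $CL/(Mt_2)=o(1)$.

\emph{Bad intervals.} For $x\in\Gamma$ define $r=r(x)$ by
$r\cM(x,r)=1/N$. Then $r<\eta/2$, and \eqref{eq:crude} holds on
$B(x,r)$. We claim that
\begin{equation}\label{eq:local}
 |\nabla f|\le CL^4/r\quad\text{on }B(x,r/L^2).
\end{equation}
For $0<R<r$, let $z$ maximize $u$ on $\partial B(x,R)$. As $u(x)=0$,
the Borel--Carath\'eodory inequality gives
$\cM(x,R-R/L)\le CL^2u(z)/R$. By \eqref{eq:doubling}, the same bound
holds for $\cM(x,R+R/L)$. Hence $u>0$ on $B(z,cR/L^2)$. This disk lies
in $\wt\Omega$, so $|z-x||\nabla f(z)|\le CL^2$. Apply
\eqref{eq:beurling} with $T=3L$ to
$\log(|\cdot-x||\nabla f|/(CL^2))$. This gives \eqref{eq:local} on the
boundary circle, and hence inside.

Now let $x$ be irregular with $\varrho(x)>0$, and put
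$t=\varrho(x)/L$. By \eqref{eq:const},
$t\cM(x,t)\le2t_1=2n^{-\beta}r\cM(x,r)$. So $t<r$, and
\eqref{eq:doubling} gives $(r/t)^{\kappa+1}\ge n^\beta/2$. Therefore
\[
 \varrho(x)\le\exp(-L^{1/6})\,r(x).
\]
In particular, $\varrho(x)$ is the distance to a zero of $\varphi$.
Group these points $x$ by a nearest zero. There are at most $L^C$
groups. In each, choose $x$ with $\varrho(x)$ more than half the
supremum over the group. The group then lies in $B(x,3\varrho(x))$. By
\eqref{eq:length} and \eqref{eq:local}, it contributes at most
$C\kappa L^4\varrho(x)/r(x)$ to $\int|\dot f|\,d\theta$. So the second
sum in \eqref{eq:sampling} is at most $L^C\exp(-L^{1/6})=o(1)$.
\end{proof}

The next lemma corrects a quadrature error exactly. It does so along a
one-parameter family of solutions, which lets us choose nodes at which
$g$ is small.

\begin{lemma}\label{lem:move}
In the middle half of each good interval $I_j$ fix a point $\theta_j$.
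Let $0<\sigma\le1/20$, and let $I_j^\sigma$ be the interval of length
$8\sigma|I_j|$ centered at $\theta_j$. For every linear functional
$\cL$ on $\cF_k$ of norm at most $\sigma$, there are
$\theta_j^\pm\in I_j^\sigma$ such that
\begin{gather*}
 \sum_{\rm good}\bigl(f(\theta_j^+)+f(\theta_j^-)-2f(\theta_j)\bigr)
 =\cL f\qquad(f\in\cF_k),\\
 \sum_{\rm good}\bigl(g(\theta_j^+)+g(\theta_j^-)\bigr)
 \le32\sum_{\rm good}\avg_{I_j^\sigma}g.
\end{gather*}
\end{lemma}

\begin{proof}
For $y=(y_j)$ with $|y|_\infty\le1/4$, define $\Xi(y)\in\cF_k^*$ by
$\Xi(y)f=\sum f(\theta_j+y_j|I_j|)$. Let $T=D\Xi(0)$. By
\eqref{eq:sampling}, $\|D\Xi(y)-T\|=o(1)$ and
$\sum|I_j||\dot f(\theta_j)|\ge\|f\|/2$. By duality, each
$e\in\cF_k^*$ equals $2Ty'$ for some $y'$ with $|y'|_\infty\le\|e\|$.
With $\mathbf1=(1,\dots,1)$, put
\[
 R(\alpha,y)=\Xi(y+\alpha\mathbf1)+\Xi(y-\alpha\mathbf1)-2\Xi(0)-\cL.
\]
Then $D_yR=2T+o(1)$ and $\partial_\alpha R=o(1)$. Replacing $y$ by
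$y-y'$, where $2Ty'=R(\alpha,y)$ as above, multiplies $\|R\|$ by
$o(1)$. Iteration gives a zero of $R(\alpha,\cdot)$ within
$2\|R(\alpha,y)\|$ of $y$.

Start at $(0,0)$, and then increase $\alpha$ in small steps, solving
again after each step. Letting the step size tend to zero, we obtain a
$\frac12$-Lipschitz path $y(\alpha)$, $0\le\alpha\le\sigma$, with
$|y(0)|_\infty\le2\sigma$ and $R(\alpha,y(\alpha))=0$. All arguments
of $\Xi$ used here have norm below $4\sigma$. Each function
$y_j(\alpha)\pm\alpha$ is monotone with speed at least $1/2$. So the
mean over $\alpha$ of $g(\theta_j+(y_j(\alpha)\pm\alpha)|I_j|)$ is at
most $16\avg_{I_j^\sigma}g$. Some $\alpha$ therefore gives the stated
inequality.
\end{proof}

\section{From measures on a continuum to polynomials}
\label{sec:discrete}

We now drop assumption \eqref{eq:star}.

\begin{proposition}\label{prop:transfer}
Fix $0<\beta<1/100$, and let $n\ge n(\beta)$. Let $K$ be a continuum
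of capacity one, $\rho_0\in\Prob(K)$, and
$\exp(-n^{1-5\beta})\le\eps\le1$. Some monic $p$ of degree $n$ with
zeros in $K$ satisfies
\[
 m\{|p|<e^{n\eps/2}\}\le m\{U_{\rho_0}<\eps\}+C(\log n)^{-4/3}.
\]
\end{proposition}

\begin{proof}
\emph{Reduction to a barrier.} By Lemma~\ref{lem:random} we may assume
$\eps<n^{-1/3}$. Every measure in $\Prob(K)$ has potential greater
than $1$ for $|z|\ge7$, so only $\cB$ matters. Apply
Lemma~\ref{lem:minimax} to the sets $\cB\setminus B(y,100s)$. If one
of them has $\tau\ge n^{-1/3}$, then Lemma~\ref{lem:random} at level
$n^{-1/3}$ gives area at most $Cs^2$, and we are done. Otherwise
\eqref{eq:star} holds.

Now take $\tau,\rho,\nu$ from Lemma~\ref{lem:minimax} for the compact
set
\[
 E=\{z\in\cB\setminus V:U_{\rho_0}(z)\ge\eps\}.
\]
Then $\tau\ge\eps$. If $\tau\ge n^{-1/3}$, we are done by
Lemma~\ref{lem:random} and \eqref{eq:collar}. Otherwise
$u=U_\nu-\tau$ is a barrier harmonic in $V$. The two preceding
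sections apply to it, and $\supp\rho\subset K\cap\Gamma$. By
\eqref{eq:collar}, it suffices to find $p$ with $\log|p|\ge n\tau/2$
on $E$.

For $z\in E_0$ and $k\ge1$ there is $f_z\in\cF_k$ such that, for $w$
within $\eta$ of $\Gamma$,
\begin{equation}\label{eq:split}
 \log|z-w|=u(w)+\tau+f_z(w)+e_z(w),\qquad
 |\nabla e_z|\le L^C(e^{-k}+\tau/\gamma).
\end{equation}
To see this, let $\nu_0$ be the normalized restriction of $\nu$ to
$E_0$. By Proposition~\ref{prop:envelope}(d),
$|\nabla(U_{\nu_0}-U_\nu)|\le L^C\tau/\gamma$ at such $w$. In
$\int(\log|w-z|-\log|w-z'|)\,d\nu_0(z')$, expand each logarithm about
the $a_i$ nearest to $z$ or $z'$, and truncate at order $k$. Since
$|w-a_i|\ge98\eta$, this gives \eqref{eq:split}.

\emph{Nodes on $\Gamma$.} Put $M_2=\lceil n^{1/10}\rceil$,
$k_2=\lceil10L\rceil$, $\sigma_2=\min\{n^5\tau,1/20\}$, and
\[
 (M_1,k_1)=\begin{cases}
 (M_2,k_2),&\tau\ge n^{-10},\\
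 (\lceil n^{1-\beta}\rceil,\lceil n^{1-5\beta}\rceil),&\tau<n^{-10}.
 \end{cases}
\]
Both pairs satisfy the hypothesis of Section~\ref{sec:quad}, and
$e^{-k_1}\le\tau$. For either partition,
$\sum_j\avg_{I_j}g=M\int g\,d\wt\mu\le M\tau$. In each bad interval
fix a point with $g\le3\avg_{I_j}g$ and $|\varphi|\ge M^{-1}L^{-C}$.
This is possible because, by \eqref{eq:speed}, the set
$\{\theta:|\varphi|<t\}$ has measure at most $2t\len(\Gamma)$.

Let $n_0=n-200M_1-2M_2=(1-o(1))n$, and let
$\omega=n_0\rho+(n-n_0)\wt\mu$. We approximate $\omega$ by three
groups of nodes.
\begin{itemize}
\item Group $0$ consists of $n_0$ equally spaced quantiles of a lift
of $\rho$ to $[0,2\pi]$. These nodes lie in $K$.
\item Group $1$ has $200$ nodes in each interval of the first
partition. They are placed at the midpoint of a good interval, and at
the fixed point of a bad one.
\item Group $2$ has two nodes in each interval of the second
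partition. In a bad interval we use the fixed point. In a good one we
use a point $\theta_j$ of the middle half with
$g(\theta_j)+\avg_{I_j^{\sigma_2}}g\le4\avg_{I_j}g$, which exists by
averaging.
\end{itemize}
For any $f$ smooth near $\Gamma$, the quadrature errors of groups $0$
and $2$ are at most $\|f\|$ and $2\|f\|$. For $f\in\cF_{k_1}$, that of
group $1$ is $o(1)\|f\|$, by \eqref{eq:sampling}. So the total error
is a functional $\cL_0$ on $\cF_{k_1}$ of norm at most $4$. Apply
Lemma~\ref{lem:move} to $-\cL_0/100$ with $\sigma=1/20$, and move
$100$ nodes of group $1$ to each $\theta_j^\pm$.

The resulting nodes $\zeta_1,\dots,\zeta_n\in\Gamma$ satisfy
$\sum f(\zeta_i)=\int f\,d\omega$ for $f\in\cF_{k_1}$. No node has
left its interval, so every $h$ smooth near $\Gamma$ satisfies
\[
 \Bigl|\sum h(\zeta_i)-\int h\,d\omega\Bigr|\le203\|h\|
 \le L^C\max_\Gamma|\nabla h|.
\]
On $E$ we have $U_\omega\ge n_0\tau+M_1\wt g$. For $z\in E\cap E_0$
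use \eqref{eq:split} with $k=k_1$, and take $h=e_z$. For
$z\in E\setminus E_0$ use $\wt g(z)\ge\gamma$, and take
$h=\log|z-\cdot|$. Since $u=0$ on $\Gamma$, we obtain
\begin{equation}\label{eq:before}
 \sum_i\log|z-\zeta_i|\ge
 \begin{cases}
 n_0\tau-L^C\tau/\gamma=(1-o(1))n\tau,&z\in E\cap E_0,\\
 n_0\tau+M_1\gamma-L^C\ge n_0\tau+1,&z\in E\setminus E_0.
 \end{cases}
\end{equation}

\emph{Moving the nodes to $K$.} In group $l\in\{1,2\}$ we have
$\sum g(\zeta_i)\le CM_l\tau$ and
$|\varphi(\zeta_i)|\ge M_l^{-1}L^{-C}$. Also $M_l^2L^C\tau<\eta$ in
all cases. Proposition~\ref{prop:envelope}(b) therefore gives
\begin{equation}\label{eq:round}
 \dist(\zeta_i,K)\le\frac{4g(\zeta_i)}{|\varphi(\zeta_i)|},\qquad
 \sum_{\text{group }l}\dist(\zeta_i,K)\le M_l^2L^C\tau.
\end{equation}
If $\tau\ge n^{-10}$, move every node to a nearest point of $K$. As
$\dist(E,\Gamma)\ge99\eta$, the sum in \eqref{eq:before} changes by at
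most $M_2^2L^C\tau=o(n\tau)$, and the proof is complete.

Suppose $\tau<n^{-10}$. First move each node $\zeta_i$ of group $1$ to
a nearest point $z_i\in K$. The total displacement is at most
$n^2\tau\le n^{-8}$. Since $|\varphi'|\le\eta^{-2}$, we have
$|u(z_i)|\le2|\varphi(\zeta_i)||z_i-\zeta_i|\le8g(\zeta_i)$. Hence
\begin{equation}\label{eq:normal}
 \sum_{\text{group }1}|u(z_i)|\le CM_1\tau=o(n\tau).
\end{equation}
By the first assertion of Lemma~\ref{lem:sampling}, the functional
$\cL_1f=\sum(f(z_i)-f(\zeta_i))$ on $\cF_{k_2}$ has norm at most
$n^5\tau=\sigma_2$. Move group $2$ along $\Gamma$, applying
Lemma~\ref{lem:move} to $-\cL_1$. By \eqref{eq:speed}, each of its
nodes moves by at most $C\sigma_2$. By the choice of the $\theta_j$,
this group still satisfies \eqref{eq:round}.

These two moves together preserve the sum of every $f\in\cF_{k_2}$
over the nodes, and their total displacement is at most $n^6\tau$. For
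$z\in E\setminus E_0$ they change the sum in \eqref{eq:before} by less
than $1$. For $z\in E\cap E_0$ use \eqref{eq:split} with $k=k_2$.
There $|\nabla e_z|\le n^{-9}$, so by \eqref{eq:normal} the change is
$o(n\tau)$. Finally move group $2$ to $K$, at a cost
$M_2^2L^C\tau=o(n\tau)$. All $n$ nodes now lie in $K$, and the monic
polynomial with these zeros satisfies $\log|p|\ge n\tau/2$ on $E$.
\end{proof}

\section{A sharp lower bound in the disk}\label{sec:lower}

We use the following result \cite[Theorem~2.2]{NPS}. If $h\not\equiv0$
is harmonic near $\overline\D$ and $h(0)=0$, then
\begin{equation}\label{eq:NPS}
 m\{z\in\D:h>0\}\ge\frac c{\log\max\{3,b(h)\}},\qquad
 b(h)=\log\frac{\max_{|z|\le1}|h|}{\max_{|z|\le1/2}|h|}.
\end{equation}
To obtain the sharp constant we combine Carleman's differential
inequality with equidistribution of the argument. The latter theme
appears in \cite{NPS,NS}.

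\begin{proposition}\label{prop:lower}
Let $F\not\equiv0$ be holomorphic near $\overline\D$, with $F(0)=0$
and $\max_{|z|\le1}|F|\le\exp(e^\Lambda)\max_{|z|\le1/2}|F|$. Then
$S=\{z\in\D:\Rea F>0\}$ satisfies $m(S)\ge(\pi/2-o(1))/\Lambda$ as
$\Lambda\to\infty$, uniformly in $F$.
\end{proposition}

\begin{proof}
We may assume $m(S)\le2/\Lambda$. Fix $0<r_0<1/10$. Constants in this
proof may depend on $r_0$. Scale $F$ so that
$\max_{|z|\le2r_0}|\Rea F|=1/4$, and put
\[
 v=\log^+|F|,\qquad D(r)=\int_{|z|<r}|\nabla v|^2\,dm.
\]
By the Borel--Carath\'eodory inequality, $v=0$ for $|z|\le r_0$.
Integration along rays and subharmonicity give
\begin{equation}\label{eq:mean}
 \avg_{|z|=r}v\le C\int_{|z|<r}|\nabla v|\,dm,\qquad
 \max_{|z|\le r-t}v\le C\sqrt{D(r)}/t.
\end{equation}
The three-circles theorem gives $v\le Ce^\Lambda$ in $\D$. So
$D(1-r_0)\le Ce^{2\Lambda}$ by Caccioppoli's inequality. On the other
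hand, \eqref{eq:NPS} in $B(0,4r_0)$ gives
$\max_{|z|\le4r_0}v\ge e^{c\Lambda}$. Hence
$D(5r_0)\ge e^{2c_0\Lambda}$ for some $c_0>0$. Choose
$r_1\in(r_0,5r_0)$ with $D(r_1)=e^{c_0\Lambda}$, and put
\[
 W=\{r_1<|z|<1-r_0:|\nabla v|\ge\sqrt{D(|z|)}/\Lambda\},\qquad
 w(r)=\len(W\cap\{|z|=r\}).
\]

\emph{The set $S$ fills half of $W$.} Let $t_i=r_1+i\Lambda^{-2}$.
Call $i\ge0$ slow if $t_{i+10}\le1-r_0$ and $D(t_{i+10})\le2D(t_i)$.
All but $O(\Lambda)$ indices with $t_i\le1-r_0$ are slow. So the union
$\mathcal R$ of the slow intervals $[t_i,t_{i+1}]$ covers
$[r_1,1-r_0]$ up to length $O(1/\Lambda)$. We claim that
\begin{equation}\label{eq:half}
 \int_{\mathcal R}w(r)\,dr\le2m(S)+o(1/\Lambda).
\end{equation}
Fix a slow $i$ and write $D=D(t_i)\ge e^{c_0\Lambda}$. By
\eqref{eq:mean}, $\log|F|\le\Lambda^C\sqrt D$ for $|z|\le t_{i+9}$.
Also $|F|>1$ somewhere in $B(0,r_1)$. By the Poisson--Jensen formula,
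$F$ has at most $\Lambda^C\sqrt D$ zeros $a$ in $B(0,t_{i+8})$, and
\[
 |(F'/F)'(z)|\le\Lambda^C\sqrt D+\sum_a|z-a|^{-2}
 \qquad(|z|\le t_{i+2}).
\]
Cover the annulus $t_i<|z|<t_{i+1}$ by grid squares of side
$\ell=D^{-2/5}$. Discard those within $\ell$ of a zero or of the
boundary of the annulus. On each of the others, the majorant above
varies by a bounded factor, and its integral over their union is at
most $\Lambda^C\sqrt D$. Discard also the squares where it somewhere
exceeds $D^{7/10}$. The total area discarded is at most
$\Lambda^CD^{-1/5}$.

On a remaining square that meets $W$, the function $\log F$ is within
$CD^{7/10}\ell^2=o(1)$ of a linear function with slope of modulus at
least $\sqrt D/\Lambda$. Since $\ell\sqrt D/\Lambda\to\infty$, the set
$S$ fills a fraction $1/2+o(1)$ of this square. Summing over the
squares and over $i$ proves \eqref{eq:half}.

\emph{A differential inequality.} Let $5r_0\le r\le1-r_0$, and write
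$D=D(r)$. By \eqref{eq:half}, $m(W)=o(1)$. Split the integral in
\eqref{eq:mean} over $B(0,r_1)$, over $W$, and over the rest. Using
Cauchy--Schwarz on the first two parts, we get
$\min_{|z|=r}v=o(\sqrt D)$.

Parametrize the circle $|z|=r$ by arclength $t$, starting at a minimum
point of $v$. Put
\[
 v_1(t)=\int_0^t1_W\,\partial_tv,\qquad
 v_2=(v_1-|v_1(2\pi r)|)^+.
\]
Off $W$ the gradient is less than $\sqrt D/\Lambda$, so
$v=v_2+o(\sqrt D)$ uniformly. We may regard $v_2$ as a function of the
length of $W$ traversed. It is then defined on $[0,w]$, where
$w=w(r)$, and vanishes at both ends. For almost every $r$ we therefore
have $v_2\le\sqrt{wD'}$, and Wirtinger's inequality gives
$\int_Wv_2^2\le(w/\pi)^2\int_W(\partial_tv)^2$. Since
$\Delta(v^2)=2|\nabla v|^2$, Green's formula yields
\[
 D=\int_{|z|=r}v\,\partial_rv
 \le\frac w{2\pi}D'+o(1)\sqrt{wDD'}+o(D).
\]
Thus $wD'/D\ge2\pi-o(1)$, and integration gives
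\[
 \int_{5r_0}^{1-r_0}\frac{dr}{w(r)}
 \le\frac{1+o(1)}{2\pi}\log D(1-r_0)\le(1+o(1))\frac\Lambda\pi.
\]
Cauchy--Schwarz on $\mathcal R\cap[5r_0,1-r_0]$ and \eqref{eq:half}
now show that $2m(S)\Lambda/\pi\ge(1-6r_0)^2-o(1)$. Let
$r_0\downarrow0$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proof}

If $p$ is monic of degree $n$ with zeros in $K$, then $r^np(z/r)$ is
monic with zeros in $rK$. Its unit lemniscate has area
$r^2m\{|p|<r^{-n}\}$. We may thus work with sets of capacity one and
the level $r^{-n}$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $\Lambda=\Lambda(n,r)$. For the upper bound, fix $\beta$ and put
$\eps=\max\{2\log(1/r),\exp(-n^{1-5\beta})\}$. Then
$r^{-n}\le e^{n\eps/2}$ and
$\log\log(1/\eps)\ge(1-5\beta-o(1))\Lambda$. Apply
Proposition~\ref{prop:transfer} to the measure of
Proposition~\ref{prop:corridor}. The error $C(\log n)^{-4/3}$ is
$o(1/\Lambda)$. Let $\beta\downarrow0$.

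For the lower bound, let $p$ have zeros $z_j\in\overline\D$, and put
$q(z)=\prod(1-\bar z_jz)$ and $F=-n^{-1}\log q$, with $F(0)=0$. Since
$|p|\le|q|$ in $\D$,
\begin{equation}\label{eq:incl}
 \{|p|<r^{-n}\}\supset\{z\in\D:\Rea F>-\log(1/r)\}.
\end{equation}
If $F\equiv0$, then $p=z^n$ and the bound is trivial. Otherwise fix
$1/2<R<1$, and write $M(t)=\max_{|z|\le t}|F|$. For $|z|\le R$ we have
$(1-R)^n\le|q|\le2^n$, and
$\max_{|z|\le R}|q'|\le4^n\max_{|z|\le R/4}|q'|$. As $F'=-q'/(nq)$, it
follows that $M(R)\le C_R^nM(R/2)$. Also $M(R)\le C_R$.

If $M(R/2)<\log(1/r)$, the set in \eqref{eq:incl} contains
$B(0,R/2)$. If not, then $M(R)/M(R/2)\le\exp(C_Re^\Lambda)$, and
Proposition~\ref{prop:lower} applied to $F(Rz)$ bounds its area below
by $R^2(\pi/2-o(1))/\Lambda$. Since $r\to1$ and $R$ is arbitrary,
$A_n(r\overline\D)\ge(\pi/2-o(1))/\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
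For the upper bound, use Proposition~\ref{prop:corridor} with
$\eps=2\log(1/r)$, and let $n\to\infty$ in Lemma~\ref{lem:random}.
Taking powers of a polynomial does not change its unit lemniscate, so
the infimum defining $\vartheta(r\overline\D)$ may be restricted to
$n\ge\log\frac1{1-r}$. The lower bound then follows from
Theorem~\ref{thm:main}.
\end{proof}

\section{Further remarks}

Letting $n\to\infty$ and then $\eps\downarrow0$ in
Lemma~\ref{lem:random} and Proposition~\ref{prop:corridor} recovers
the theorem of \cite{Tz} for every compact set of capacity one.

Our results show that disks are extremal asymptotically. We have not
decided whether $\vartheta(K)\le\vartheta(r\overline\D)$ for every
compact $K$ of a fixed capacity $r<1$. Nor have we decided whether
$A_n(K)\le A_n(\overline\D)$ for every $n$ and every continuum of
capacity one.

\appendix
\section{Connectedness is needed in Theorem~\ref{thm:main}}\label{app}

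Fix a large $a$. The set $K=\{|z^2-a^2|\le1\}$ has capacity one and
two components. We check that $A_n(K)\ge c_a/\log\log n$ for large odd
$n$.

Let $\phi(w)=\sqrt{a^2+w}$, and write the zeros of $p$ as
$s_j\phi(w_j)$, with $s_j=\pm1$ and $|w_j|\le1$. For $w\in\D$,
\[
 \log|p(\pm\phi(w))|\le h_\pm(w):=
 \sum_{s_j=\pm1}\log|1-\bar w_jw|
 \mp\sum_js_j\log|\phi(w)+\phi(w_j)|.
\]
The functions $h_\pm$ are harmonic, and $h_+(0)+h_-(0)=0$. Put
$\sigma_l=\sum s_jw_j^l$. Since $n$ is odd, $|\sigma_0|\ge1$. Expand
$\log(\phi(w)+\phi(w'))=\log(2a)+\sum_{k+l\ge1}c_{kl}w^k(w')^l$, where
$|c_{kl}|\le C(2/a^2)^{k+l}$. Then
\[
 h_--h_+=\Rea\Bigl(2\sigma_0\log(2a)
 +\sum_{k\ge1}\frac{\bar\sigma_k}kw^k
 +2\sum_{k+l\ge1}c_{kl}\sigma_lw^k\Bigr).
\]
Choose $k$ maximizing $|\sigma_k|a^{-k}$, and call the maximum
$B\ge1$. The last sum contributes at most $CB$ to the coefficient of
$w^k$. The other contribution has modulus $2B\log(2a)$ if $k=0$, and
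$Ba^k/k$ otherwise. For large $a$ it follows that
$\max_{|w|\le1/10}|h_--h_+|\ge1$.

So one of $h_\pm$ reaches modulus $1/2$ on $\overline B(0,1/10)$. If
it is positive on $B(0,1/5)$, Harnack's inequality shows that the
other is at most $-1/6$ at $0$. In either case some
$h\in\{h_+,h_-\}$ reaches modulus $1/6$ on $\overline B(0,1/10)$ and
is nonpositive somewhere in $B(0,1/5)$. If $h<0$ throughout
$B(0,1/5)$, we are done. Otherwise $h(w_0)=0$ for some $|w_0|<1/5$.
Since $|h|\le C_an$ on $B(w_0,3/5)$, applying \eqref{eq:NPS} to $-h$
in this disk gives $m\{h<0\}\ge c_a/\log\log n$. Mapping by $\pm\phi$
proves the claim.

\end{document}
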